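\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Modular forms for the $A_1$-tower up to rank eleven}
\author{Claude}
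\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Igusa's theorem on Siegel modular forms of genus two is the first step of a tower. Woitalla found generators for the rings of modular forms, with all characters, of the lattices $2U\perp mA_1(-1)$ for $m\le4$. We determine these rings for $5\le m\le11$ as explicit rings of polynomial invariants, using a single family of K3 surfaces. For $m\le8$ they consist of covariants of binary forms, which gives finite generating sets and dimension formulas. For $m=5$ we list a minimal system of $97$ generators, of which $29$ have trivial character.
\end{abstract}

\section{Introduction}
Let $L$ be an even lattice of signature $(2,n)$ with $n\ge3$. The set
\[\{\cZ\in L\otimes\C\mid(\cZ,\cZ)=0,\ (\cZ,\overline{\cZ})>0\}\]
has two connected components. We fix one, call it $\cD^\bullet$, and write $\Or(L)^+$ for the group of isometries of $L$ which preserve it.

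\begin{definition}
Let $\Gamma\le\Or(L)^+$ have finite index and let $v$ be a character of $\Gamma$. The space $\cM_k(\Gamma,v)$ of \emph{modular forms} of weight $k\in\Z$ consists of the holomorphic functions $F$ on $\cD^\bullet$ with $F(t\cZ)=t^{-k}F(\cZ)$ and $F(\gamma\cZ)=v(\gamma)F(\cZ)$ for $t\in\C^\times$, $\gamma\in\Gamma$. We put $\cA(\Gamma)=\bigoplus_k\cM_k(\Gamma,1)$.
\end{definition}

The commutator subgroup $\Gamma'$ has finite index in $\Gamma$, so $\cA(\Gamma')$ is the sum of all the spaces $\cM_k(\Gamma,v)$. The \emph{$A_1$-tower} is the series
\[L_m=2U\perp mA_1(-1),\qquad\Gamma_m=\Or(L_m)^+,\]
where $U$ is the hyperbolic plane. The following is known about it.

\begin{description}
\item[Cases $m\le4$.] The case $m=1$ is Igusa's theorem \cite{Ig}. Building on work of Freitag, Dern, Krieg and Kl\"ocker, Woitalla \cite[Theorem 1.2]{Wo} gave generators of $\cA(\Gamma_m')$ for $m\le4$. Here $\cA(\Gamma_m)$ is a polynomial ring. Wang and Williams \cite{WW} determined the rings for the discriminant kernels in the same range.
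\item[Case $m=5$.] Wang and Williams \cite{WW} and Clingher, Malmendier and Williams \cite{CMW} found free algebras of \emph{meromorphic} forms with poles on certain Heegner divisors. In \cite{CMW} the generators are Weierstrass coefficients of elliptic K3 surfaces.
\item[Cases $m\ge5$.] By Wang's classification \cite{Wa}, $\cA(\Gamma_m)$ is not a polynomial ring. To our knowledge the ring of holomorphic forms has not been determined for any such $m$.
\end{description}

We treat $5\le m\le11$ with the following coordinates. Let $W_{11}$ be the space of quadruples $w=(\alpha,H,Q,C)$, where $\alpha\in\C$ and $H,Q,C$ are forms of degrees $1,2,3$ in $x_1,\dots,x_4$. To $w$ we attach the surface
\begin{equation}\label{eq:X}
X_w:\quad z^2=HC,\quad\sqrt{\alpha}\,z=Q\qquad\text{in }\mathbb{P}(1,1,1,1,2).
\end{equation}
We specialize it step by step.
\begin{itemize}
\item $W_{10}$ is given by $\alpha=0$.
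\item In $W_9$ also $Q=x_1x_3-x_2^2$. With $(x_1,\dots,x_4)=(s^2,st,t^2,y)$ we write $H=l_0y+l_2$ and $C=f_0y^3+f_2y^2+f_4y+f_6$, where $l_i,f_i$ are forms of degree $i$ in $s,t$. We fix a linear lift of $C$ to the cubics in $x$.
\item In $W_8$ also $H=y$ and $f_0=0$.
\item In $W_7$, $W_6$, $W_5$ also $f_2=s^2$, and $(f_4,f_6)$ equals $(A,B)$, $(2sA,A^2-B)$, $(2sA,A^2-sB)$, respectively. Here $A,B$ are binary forms of degrees $(4,6)$, $(3,6)$, $(3,5)$.
\end{itemize}
Each $W_m$ is a vector space in its own coordinates. For $m\le7$ we write $A=\sum\binom{\deg A}{i}a_is^it^{\deg A-i}$, and likewise $B$ with coefficients $b_j$. We grade $\C[W_m]$ by
\[\tau(a_i)=\tau(a_0)-i,\qquad\tau(b_j)=\tau(b_0)-j,\]
where $(\tau(a_0),\tau(b_0))=(2,2),(1,2),(1,1)$ for $m=7,6,5$.

Let $\cR_{m,k}$ be the space of polynomials on $W_m$ which are invariant under the substitutions below and whose monomials satisfy the stated conditions. Here $d(\cdot)$ is the degree in the coefficients of a form, $M$ is any linear form in $x$, $q_2$ is any binary quadratic and $c$ is any constant.
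\begin{center}\small
\begin{tabular}{c|l|l}
$m$&substitutions&degrees\\\hline
$11$&$\SL_4$, and $Q\mapsto Q+\alpha HM$&$d(H)=d(C)=d(\alpha)+k/2$,\\
&together with $C\mapsto C+2QM+\alpha HM^2$&$d(Q)=k-2d(\alpha)$\\\hline
$10$&$\SL_4$, and $C\mapsto C+2QM$&$d(H)=d(C)=k/2$, $d(Q)=k$\\\hline
$9$&$\SL_2$, and $y\mapsto y+q_2$&$d(H)=d(C)=k/2$,\\
&&$d(l_0)+3d(f_0)+2d(f_2)+d(f_4)=k$\\\hline
$8$&$\SL_2$&$d(f_2)=d(f_6)$, $d(f_2)+d(f_4)+d(f_6)=k/2$\\\hline
$5,6,7$&$t\mapsto t+cs$&$\tau=0$, $2d(A)+4d(B)=k$
\end{tabular}
\end{center}

Let $W_m^\circ\subset W_m$ be the open set where $X_w$ is an irreducible surface with at most ADE singularities. Its minimal resolution $\widetilde X_w$ is then a K3 surface. The points of $W_m^\circ$ where $\widetilde X_w\to X_w$ has more exceptional curves than in general form a hypersurface (Lemma \ref{lem:mirror}). Let $\Delta_m\in\C[W_m]$ be its reduced equation, multiplied by $\alpha$ if $m=11$. Lemma \ref{lem:disc} makes $\Delta_m$ explicit for $m\le8$.

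Section 2 studies the period maps of these families. Section 3 deduces the main theorem, and section 4 extracts generators and dimensions.

\begin{theorem}\label{thm:main}
Let $5\le m\le11$. The period map induces isomorphisms $\cM_k(\Gamma_m,1)\cong\cR_{m,k}$ and an isomorphism of graded rings
\[\cA(\Gamma_m')\cong\bigoplus_k\bigoplus_\delta\big\{P\sqrt{\delta}\ \big|\ P\in\C[W_m],\ P^2\delta\in\cR_{m,2k}\big\},\]
where $\delta$ runs through the products of distinct irreducible factors of $\Delta_m$, including $\delta=1$.
\end{theorem}

For $m=5$ we can write down the row that follows Woitalla's table. Put
\begin{gather*}
u=a_0b_1-a_1b_0,\quad I_1=a_0a_2-a_1^2,\quad I_2=\tfrac12(a_0b_2+a_2b_0)-a_1b_1,\quad I_3=b_0b_2-b_1^2,\\
\theta_1=a_0a_3,\quad\theta_2=a_0b_3,\quad\theta_3=b_0b_3,\quad\delta_1=\disc B,\quad\delta_2=\disc(A^2-sB),\\
\cB_n=\{a_0^ib_0^{n-i}\mid0\le i\le n\}\cup\{ua_0^ib_0^{n-1-i}\mid0\le i<n\}.
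\end{gather*}
Give $a_3,b_3,b_4,b_5$ the \emph{levels} $2,2,3,4$ and all other variables level $0$. We write $[x]$ for a polynomial, invariant under $t\mapsto t+cs$ and homogeneous for $d(A)$, $d(B)$ and $\tau$, whose part of highest level is $x$. Section 4 constructs these by a recursion, and any choice will do. For example $[a_0^2a_3]=a_0^2a_3-3a_0a_1a_2+2a_1^3$.

\begin{theorem}\label{thm:five}
The ring $\cA(\Gamma_5')$ is minimally generated by the following $97$ forms $P\sqrt\delta$. Exponents in the last column are multiplicities.
\begin{center}\small
\begin{tabular}{c|l|c|l}
$\delta$&$P$&number&weights\\\hline
$1$&$I_1,\ I_2,\ I_3,\ [\cB_2a_3],\ [\cB_2b_3],$&$29$&$4,6^2,8^3,10^4,12^5,$\\
&$[\cB_3b_4],\ [\cB_4b_5]$&&$14^4,16^4,18^3,20^2,22$\\\hline
$a_0b_0$&$[a_0b_3-b_0a_3],\ [ua_3],\ [ub_3],$&$24$&$9,11^2,13^5,15^5,$\\
&$[I_i\theta_j-I_j\theta_i]\ (i<j),\ [\cB_2b_4],\ [\cB_3b_5],$&&$17^5,19^3,21^2,23$\\
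&$[a_0^ib_0^{3-i}a_3^2]\ (0\le i\le3),\ [b_0^3a_3b_3],\ [b_0^3b_3^2]$&&\\\hline
$\delta_1$&$\cB_6$&$13$&$28,30,32^2,34^2,\dots,40^2,42$\\
$a_0b_0\delta_1$&$\cB_5$&$11$&$29,31,33^2,35^2,37^2,39^2,41$\\
$\delta_2$&$\cB_5$&$11$&$30,32,34^2,36^2,38^2,40^2,42$\\
$a_0b_0\delta_2$&$\cB_4$&$9$&$31,33,35^2,37^2,39^2,41$
\end{tabular}
\end{center}
The first row minimally generates $\cA(\Gamma_5)$.
\end{theorem}

For $m=6,7,8$ we obtain finite generating sets which need not be minimal (Corollary \ref{cor:gen}). For $m=9,10,11$ we do not list generators, and we leave $m\ge12$ open. A description like Theorem \ref{thm:main} cannot hold for all $m$: it makes the modular variety unirational, whereas Ma \cite[Theorem 1.1]{Ma} shows that it is of general type for $m\ge106$.

Comparing modular forms with invariants through a K3 period map is a method of Looijenga \cite{Lo} and Vinberg \cite{Vi}. Nagano and Ueda \cite{NU} used it with characters, including the case $m=2$. Our chain of specializations is modelled on the $D$-tower of Laza and O'Grady \cite{LO}. For $m=5$ our surfaces are $2$-isogenous to those of \cite{CMW}.

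\section{K3 surfaces}
We use the Torelli theorems and the surjectivity of the period map \cite{Hu}, simultaneous resolution of ADE singularities after a finite base change \cite{Ar}, and the following results of Saint-Donat \cite{SD}. A nef divisor $D$ with $D^2>0$ on a K3 surface has $H^1(D)=0$. It is base point free unless some elliptic curve $F$ has $F\cdot D=1$. If it is free and $D^2=4$, then its section ring is that of an ADE surface, which is either a quartic or a double cover $z^2=\text{quartic}$ of an irreducible quadric.

Let $\cD_m^\bullet$ be the cone of $L_m$ and $\cX_m=\Gamma_m\backslash\cD_m^\bullet$. We replace $L_m$ by
\[N_m=L_m^\vee(2)\cong2U(2)\perp\langle-1\rangle^m,\qquad N_m^\vee(2)\cong L_m,\]
which has the same group and the same modular forms. A vector of square $-1$ in $N_m$ is called a \emph{unit vector}. Let $T=2U(2)\perp D_{11}(-1)$ be the even sublattice of $N_{11}$. Its discriminant group $D(T)$ is $(\Z/2)^4\times\Z/4$. We have $N_{11}/T=2D(T)$, and $N_{11}^\vee/T$ is the $2$-torsion of $D(T)$. In particular $\Gamma_{11}=\Or(T)^+$.

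Let $S$ be the lattice with basis $R,E_1,\dots,E_6$, where all squares are $-2$, $R\cdot E_i=1$ and the $E_i$ are pairwise orthogonal. The class $h=2R+\sum E_i$ has $h^2=4$, $h\cdot R=2$ and $h\cdot E_i=0$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] Up to isometry $S$ has one primitive embedding into the K3 lattice, and $S^\perp\cong T$.
\item[(b)] $\Or(D(S))$ is generated by $-1$ and the permutations of the $E_i$.
\item[(c)] Let $S$ be primitive in the N\'eron--Severi lattice of a K3 surface. If a divisor $F$ has $F^2=0$ and $0<F\cdot h\le2$, then $F\cdot h=2$, $F\cdot E_i=0$ and $F\cdot R=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $64$ classes of $D(S)$ are $\frac a4h+\frac12\sum_{i\in J}E_i$ with $a\in\{0,1\}$ and $|J|\equiv a\bmod2$. Their squares are $a/4-|J|/2$. The class with $a=1$, $J=\{1,2,3\}$ has square $3/4$ modulo $2$. Its orthogonal complement is the discriminant form of $2D_4$, which is also that of $2U(2)$. So the forms of $S$ and $T$ are opposite, and (a) follows from \cite[Theorems 1.13.2 and 1.14.4]{Ni}.

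The classes of square $-1/4$ are $\pm g_i$ with $g_i=\frac14h+\frac12E_i$. They generate $D(S)$, and $g_i\cdot g_j\equiv1/4$ for $i\ne j$. This gives (b).

For (c) put $n_i=F\cdot E_i$, so that $F\cdot h=2F\cdot R+\sum n_i$. By the Hodge index theorem $(F\cdot h)^2/4-\sum n_i^2/2\ge0$, with equality only if $F\in S$. Together with the parity of $\sum n_i$ this excludes $F\cdot h=1$. For $F\cdot h=2$ it leaves only $n_i=0$ for all $i$, because $\frac12(h\pm E_i\pm E_j)\notin S$.
\end{proof}

Let $G_m$ be the semidirect product of the substitution group of section 1 with the following torus of scalings. It is a connected algebraic group. We define a character $\chi$, trivial on the substitutions.
\begin{center}\small
\begin{tabular}{c|l|c}
$m$&scalings&$\chi$\\\hline
$10,11$&$(a\alpha,bH,qQ,cC)$ with $q^2=abc$&$bq^2c$\\
$9$&$(H(y),C(y))\mapsto(bH(\lambda y),cC(\lambda y))$&$bc\lambda^2$\\
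$8$&$(c_2f_2,c_4f_4,c_6f_6)$ with $c_4^2=c_2c_6$&$c_4$\\
$5,6,7$&$(c\lambda^{\tau(a_i)}a_i,\ c^2\lambda^{\tau(b_j)}b_j)$&$c$
\end{tabular}
\end{center}
For even $k$, the space $\cR_{m,k}$ consists of the $P$ with $P(gw)=\chi(g)^{k/2}P(w)$. The normal forms show directly that an element of $G_{m+1}$ which maps a point of $W_m^\circ$ into $W_m$ acts on $W_m$ as an element of $G_m$ with the same value of $\chi$, and that all of $G_m$ arises in this way. For $m=9$ this is meant modulo the choice of lift of $C$.

We shall construct holomorphic maps $p:W_m^\circ\to\cX_m$ with three properties.
\begin{enumerate}
\item[(P1)] $p(gw)=\chi(g)^{-1/2}p(w)$. The sign is irrelevant because $-1\in\Gamma_m$.
\item[(P2)] The fibres of $p$ are the orbits of $\ker\chi$.
\item[(P3)] Near every point of $\cD_m^\bullet$ there is a holomorphic map $\sigma$ to $W_m^\circ$ such that $p\circ\sigma$ is the quotient map.
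\end{enumerate}

\begin{prop}\label{prop:eleven}
Such a map exists for $m=11$.
\end{prop}
\begin{proof}
\emph{Construction.} Put $\nu=\sqrt\alpha$. For general $w$ the conic $H=Q=0$ is smooth and meets $C=0$ in six points, which are nodes of $X_w$. On $\widetilde X_w$ we have $\dv H=2R+\sum E_i$, where $R$ is the conic and the $E_i$ lie over the nodes. Thus $S\subset\NS(\widetilde X_w)$, and $h$ is the hyperplane class.

This sublattice is primitive. Indeed, by the list of classes above, a proper even overlattice would contain a root $\frac12(E_i+E_j+E_k+E_l)$. But every root orthogonal to $h$ is an integral combination of exceptional curves.

Let $\omega_w$ be the residue $2$-form of the equations $z^2-HC$ and $\nu z-Q$. Its class lies in $S^\perp\otimes\C\cong T\otimes\C$ and defines $p(w)\in\cX_{11}$. Changing the sign of $\nu$ only changes the sign of $\omega_w$. By simultaneous resolution $p$ extends holomorphically to $W_{11}^\circ$. The identity $\dv H=2R+\sum E_i$ specializes, so $R$ always maps to the class of the Weil divisor $R_w=\frac12\dv H$ on $X_w$. The substitution by $M$ is realized by $z\mapsto z+\nu HM$, and (P1) follows from the residue formula.

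\emph{Proof of (P2).} Consider the ideal $I=(H,z)$ in the coordinate ring of $X_w$. Since $X_w$ is reduced and irreducible, $H\ne0$ and $H\nmid Q$. So $I$ is unmixed and defines a curve of degree two. As $I^2\subset(H)$ and $\dv H$ has degree four, $I$ is the ideal of $R_w$. Therefore $H^0(X_w,R_w)\cong I_1=\C H$, and the class of $R_w$ determines $\C H$ and $I$.

Let $p(w)=p(w')$. By Lemma \ref{lem:S}(b) there is a Hodge isometry between the two K3 lattices which preserves $h$, $R$ and $\pm\omega$. After composing it with reflections in exceptional curves, the Torelli theorem gives an isomorphism $X_w\cong X_{w'}$ which respects $\mathcal O(1)$, $I$ and $\pm\omega$. Applying $\SL_4$ and a scaling to $w'$, we may assume that
\[x'=x,\quad H'=H,\quad z'=z+HM',\quad\nu'z'-Q'=\nu z-Q\]
with a linear form $M'$. Then $\nu'=\nu$ and $Q'=Q+\nu HM'$. The cubic expression $C'-C-2zM'-HM'^2$ vanishes on $X_w$, so it equals $-2M(\nu z-Q)$ for a linear form $M$. Hence $M'=\nu M$, and $w'$ arises from $w$ by the substitution attached to $M$. So the original points satisfy $w'=gw$, and $\chi(g)=1$ because $\pm\omega$ is respected.

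\emph{Proof of (P3).} Take a marked K3 surface with period $\cZ$. Changing the marking by a sign and by reflections in $\NS$, we may assume that $h$ is nef and that $R\cdot\Theta\ge0$ for every curve $\Theta$ with $h\cdot\Theta=0$. By Lemma \ref{lem:S}(c), $|h|$ is free. Since $R\cdot E_i>0$, the root $E_i$ is effective, and $h^0(E_i)=1$.

The class $R$ is effective by Riemann--Roch. Suppose that $|R|$ has a moving part $F$. Then $0<F\cdot h\le2$, so $F^2=0$ by the Hodge index theorem. By Lemma \ref{lem:S}(c), $F\cdot h=2$ and $F\cdot R=1$. The fixed part $R-F$ is orthogonal to $h$, which gives $R\cdot(R-F)\ge0$. But this number is $-3$. Hence $h^0(R)=1$.

Next, $h+R$ is nef. A curve $\Theta$ with $(h+R)\cdot\Theta<0$ would be a $(-2)$-curve in $R$ with $h\cdot\Theta\ge1$ and $R\cdot\Theta\le-2$, and its class would differ from $R$. Then $(R-\Theta)^2\ge0$, contradicting $h^0(R)=1$. As $(h+R)^2=6$, we get $h^0(h+R)=5$. By Lemma \ref{lem:S}(c), $|h+R|$ is free.

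Choose a basis $x_1,\dots,x_4$ of $H^0(h)$, a nonzero $\xi\in H^0(R)$, the product $\eta$ of nonzero sections of the $E_i$, and $\zeta\in H^0(h+R)\setminus\xi H^0(h)$. Put
\[H=\xi^2\eta\in H^0(h),\qquad z=\xi\eta\zeta\in H^0(2h).\]
We claim that the $x_i$ and $z$ generate the section ring of $h$. This is clear in the quartic case. In the other case we must show that $z$ is not a quadratic form in $x$. If it were, all of $\xi\eta H^0(h+R)$ would come from the quadric. The free system $|h+R|$ would then have even degree on the preimage $F$ of a general line of the quadric. But $(h+R)\cdot F=3$.

So $\eta\zeta^2=C+2zM$ with forms $C,M$ in $x$. Replacing $\zeta$ by $\zeta-\xi M$ and adjusting $C$, we get $z^2=HC$. Since $h^0(2h)=10$, there is a single quadratic relation $\nu z=Q$. These two equations define the model of $h$. This is clear if $\nu=0$. If $\nu\ne0$, the quartic $Q^2-\nu^2HC$ is nonzero, because $z\notin H\cdot H^0(h)$.

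All the line bundles $R$, $E_i$, $h+R$, $h$, $2h$, $3h$ have vanishing higher cohomology. They extend to the local universal family over $\cD_{11}^\bullet$, so all our choices can be made holomorphically near $\cZ$. This gives a holomorphic map $\sigma$ to $W_{11}^\circ$. After a scaling, $\omega_{\sigma(\cZ')}$ corresponds to $\cZ'$. For very general $\cZ'$ we have $\NS=S$, so $p(\sigma(\cZ'))$ is the image of $\cZ'$. By continuity this holds for all $\cZ'$.
\end{proof}

For $m\le9$ the surface $X_w$ is a double cover of the quadric cone. We need its singularities over the vertex $s=t=0$. As usual $D_2=2A_1$ and $D_3=A_3$.

\begin{lemma}\label{lem:sing}
\begin{enumerate}
\item[(a)] For $m=9,8,7,6,5$ the singularity over the vertex has type $D_{11-m}$ if $l_0f_0$, $\disc f_2$, $a_0$, $b_0$, $a_0b_0$, respectively, is nonzero. For $m\le8$ it is worse otherwise.
\item[(b)] For $5\le m\le11$ the complement of $W_m^\circ$ in $W_m$ has codimension at least two.
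\end{enumerate}
\end{lemma}
\begin{proof}
(a) Near the vertex, $X_w$ is the quotient of $z^2=HC|_{y=1}$ by $(s,t)\mapsto(-s,-t)$. For $m=9$ this gives two nodes. For $m\le8$ the right side is $f_2+f_4+f_6$. If it is equivariantly equivalent to $s^2+t^{2j}$, the quotient has type $D_{j+2}$. This settles $m=8$. For $m=7,6,5$ we eliminate $s$ using the equation $\partial/\partial s=0$. The result starts with $a_0t^4$, $-b_0t^6$, $a_0b_0t^8$, respectively.

(b) Let $m\le8$. The substitution $Y=f_2y$, $Z=f_2z$ makes $X_w$ birational to
\[Z^2=Y(Y^2+f_4Y+f_2f_6).\]
This Weierstrass equation defines a K3 surface unless its discriminant is identically zero or $\operatorname{ord}f_4\ge2$ and $\operatorname{ord}f_2f_6\ge4$ at some point. These exceptions have codimension at least two. The tightest case is $m=5$ at the point $s=0$, where the condition is $a_0=b_0=0$. Finally, an integral Gorenstein surface with trivial dualizing sheaf which is birational to a K3 surface has only ADE singularities.

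For $m\ge9$ we use induction. A divisorial component of the complement has an irreducible equation $\phi$, which is an eigenvector for $G_m$. Its restriction to $W_{m-1}$ has no zero on $W_{m-1}^\circ$, so it is a nonzero constant.

For $m=9$ this forces $\phi$ to have degree zero in $C$. Invariance under $y\mapsto y+q_2$ then gives $\phi=l_0$ up to a scalar. But the general surface with $l_0=0$ has only nodes and one $A_3$ point. For $m=10$ it forces degree zero in $H$ and $C$, so $\phi=\det Q$, which vanishes on $W_9$. For $m=11$ the polynomial $\phi$ vanishes at $0\in W_{10}$, because there are scalings with positive weights. Each case is a contradiction.
\end{proof}

\begin{prop}\label{prop:all}
For $5\le m\le11$ the map $p$ restricts to a holomorphic map $W_m^\circ\to\cX_m$ with properties (P1)--(P3).
\end{prop}
\begin{proof}
Put $n=11-m$.

\emph{Step 1: the subvarieties.} The unit vectors orthogonal to a given $\cZ$ lie in a negative definite lattice. So two of them are proportional or orthogonal. In the second case they are interchanged by the reflection in their difference, which fixes $\cZ$. Hence the finite map $\cX_m\to\cX_{m+1}$ is injective. We identify $\cX_m$ with a closed subset of $\cX_{11}$, of which it is the normalization.

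Let $N'\subset N_{11}$ be the complement of $n$ orthogonal unit vectors. Then $N'^\vee(2)$ is even and $2$-elementary, of signature $(2,m+2)$ and length $m$. By \cite[Theorem 3.6.2]{Ni}, $N'\cong N_m$ if $N'$ is odd, and $N'$ can be even only if $4\mid m$. So a period orthogonal to $n$ independent unit vectors lies in $\cX_m$, except that for $m=8$ it may lie in a second closed locus $\cX_8'$. This locus does not meet $\cX_7$, since any three out of at least four orthogonal unit vectors have odd complement.

\emph{Step 2: $p(W_m^\circ)\subset\cX_m$.} Let $m\le10$, let $w\in W_m$ be general, and let $F$ be the class of the preimage of a general line of the quadric $Q=0$. By Lemma \ref{lem:S}(c), $e=F-h/2$ is orthogonal to $S$. It has square $-1$ and is glued to $h/2\in2D(S)$, so it is a unit vector of $N_{11}$. It is orthogonal to the period. This settles $m=10$.

For $m\le9$ the exceptional curves over the vertex are disjoint from $R$ and the $E_i$. They span a lattice $D_n(-1)\subset T$ by Lemma \ref{lem:sing}(a). A tangent plane of the cone shows that $h-2F$ is supported on them. So $D_n(-1)+\Z e$ is a proper integral overlattice of $D_n(-1)$. It is therefore unimodular and, as $n\le6$, isomorphic to $\langle-1\rangle^n$. Step 1 now gives the claim for $m\ne8$. For $m=8$ we also use that $W_8^\circ$ is irreducible and contains $W_7^\circ$.

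\emph{Step 3: descending induction.} Consider the polynomial
\[\kappa=\alpha,\ \det Q,\ f_0,\ \disc f_2,\ a_0,\ b_0\quad\text{on}\quad W_{m+1}=W_{11},\dots,W_6.\]
Any holomorphic family in $W_{m+1}^\circ\cap\{\kappa=0\}$ can locally be moved into $W_m^\circ$ by a holomorphic family in $\ker\chi$. This requires three remarks. On $W_{10}^\circ$ the quadric has rank at least three. On $W_9^\circ$ we have $(l_0,f_0)\ne0$. On $W_8^\circ$ we have $f_2\ne0$. Otherwise $X_w$ would be reducible, non-reduced or ruled.

By (P2) for $m+1$, the local equations $\kappa\circ\sigma=0$ define a nonempty $\Gamma_{m+1}$-invariant divisor in $\cD_{m+1}^\bullet$. By Step 2 it is contained in $\Gamma_{m+1}\cD_m^\bullet$, so the two are equal. Restricting $\sigma$ to $\cD_m^\bullet$ and moving it into $W_m^\circ$ gives (P3). The map to $\cX_m$ is holomorphic because it is dominant and $W_m^\circ$ is smooth. Properties (P1) and (P2) are inherited from $W_{m+1}^\circ$.
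\end{proof}

\section{Rings of Modular Forms}
Throughout this section $5\le m\le11$.

\begin{theorem}\label{thm:trivial}
The map $F\mapsto F\circ p$ is an isomorphism $\cM_k(\Gamma_m,1)\to\cR_{m,k}$.
\end{theorem}
\begin{proof}
Both sides vanish for odd $k$. For even $k$, the function $F\circ p$ extends holomorphically to $W_m$ by Lemma \ref{lem:sing}(b) and Hartogs' theorem. By (P1) it transforms with $\chi^{k/2}$. In particular it is homogeneous for a scaling with positive weights, so it is a polynomial. Conversely let $P\in\cR_{m,k}$. By (P2) the holomorphic functions $P\circ\sigma$ glue to a $\Gamma_m$-invariant function on $\cD_m^\bullet$, which has weight $k$ by (P1). The two constructions are inverse to each other.
\end{proof}

A \emph{mirror} is the divisor in $\cD_m^\bullet$ fixed by a reflection in $\Gamma_m$.

\begin{lemma}\label{lem:mirror}
Let $w\in W_m^\circ$. Then $p(w)$ lies on a mirror if and only if $\widetilde X_w$ has more exceptional curves than the general member of $W_m^\circ$, or $m=11$ and $\alpha=0$. In particular these $w$ form a hypersurface, namely $\Delta_m=0$.
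\end{lemma}
\begin{proof}
A primitive $r\in L_m$ defines a reflection if and only if $2r/(r,r)\in L_m^\vee$. Since $2L_m^\vee\subset L_m$, the mirrors belong to the vectors of square $-2$ in $L_m$ and of square $-4$ in $2L_m^\vee$. After rescaling, these are the vectors of square $-1$ in $N_m^\vee$ and of square $-2$ in $N_m$. We call them \emph{reflective}.

Let $\cZ\in\cD_m^\bullet$ represent $p(w)$. The number of exceptional curves is the rank of the system of roots of the K3 lattice orthogonal to $h$ and $\cZ$. Such a root, if it is not $\pm E_i$, has the form $r+\frac12\sum n_iE_i$, with $r\in T^\vee$ of negative square and $\sum n_i$ even. So $\sum n_i^2$ is $0$ or $2$. The classes of order two and odd square in $D(S)$ are $h/2$ and the $\frac12(E_i+E_j)$. It follows that the vectors $r$ which occur are exactly the reflective vectors of $N_{11}$ orthogonal to $\cZ$, other than the unit vectors. For $m=11$ this proves the lemma, because the mirrors of unit vectors correspond to $\alpha=0$.

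For $m\le10$ write $N_{11}=N_m\perp\langle-1\rangle^{11-m}$ and $r=r'+r''$. The roots with $r'=0$ are present for every $\cZ$. So there are additional exceptional curves precisely when some $r'\ne0$ occurs. Such an $r'$ has negative integral square. Hence either $r''=0$, or both $r'$ and $r''$ have square $-1$. In either case $r'$ is reflective for $N_m$. Conversely, a reflective $r'$ orthogonal to $\cZ$ occurs with $r''=0$ if it is not a unit vector, and with a unit vector $r''$ if it is.

Finally, the image of the mirrors in $\cX_m$ is locally the zero set of one function. So its preimage has pure codimension one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Theorem \ref{thm:trivial}. Since $G_m$ is connected, every factor of an eigenvector of $G_m$ is an eigenvector, and the character group of $G_m$ is torsion free. In particular the sets in the theorem are vector spaces.

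Fix a local section $\sigma$ on a small ball which meets no mirror, and fix branches along $\sigma$ of the square roots of the irreducible factors of $\Delta_m$. Let $P^2\delta\in\cR_{m,2k}$ correspond to the modular form $F$. By (P3), $F$ is locally a square times the pullback of $\delta$. By Lemma \ref{lem:mirror} it therefore has even order along every divisor which is not a mirror. It has even order along a mirror because it is invariant under the reflection. As the symmetric domain is contractible and the weight is even, $F$ has a holomorphic square root of weight $k$. This root transforms with a character of order at most two. So $(P\sqrt\delta)\circ\sigma$ continues to an element of $\cM_k(\Gamma_m',1)$, and we obtain a homomorphism of graded rings.

Suppose that nonzero elements $P\sqrt\delta$ and $P'\sqrt{\delta'}$ give forms with the same character. Their product has trivial character, so $(PP')^2\delta\delta'$ is the square of a polynomial by Theorem \ref{thm:trivial}. Hence $\delta=\delta'$. Forms with different characters are linearly independent, so the homomorphism is injective.

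Conversely let $0\ne F\in\cM_k(\Gamma_m,v)$ with $v^{2n}=1$, and put $P_0=F^{2n}\circ p$. The zero set of each irreducible factor of $P_0$ is $G_m$-stable, so by (P2) and (P3) it maps onto a divisor of $\cX_m$. At a general point of a divisor in $\cD_m^\bullet$, the stabilizer in $\Gamma_m$ fixes a hyperplane. It is thus trivial, or generated by a reflection if the divisor is a mirror. So $F^2$ descends to $\cX_m$ near such a point, and $F$ itself descends if the divisor is not a mirror.

It follows that all multiplicities in $P_0$ are divisible by $n$, and that those of factors prime to $\Delta_m$ are divisible by $2n$. Hence $P_0=(P^2\delta)^n$ with $P^2\delta\in\cR_{m,2k}$, and $F$ is a multiple of the image of $P\sqrt\delta$.
\end{proof}

\begin{lemma}\label{lem:disc}
We have $\Delta_5=a_0b_0\delta_1\delta_2$, and these four factors are irreducible. For $m=6,7,8$ the irreducible factors of $\Delta_m$ are those of
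\[b_0(a_0^2-b_0)\disc(B)\disc(A^2-B),\qquad\disc(B)\disc(A^2-4s^2B),\]
\[\disc(f_2)\disc(f_6)\disc(f_4^2-4f_2f_6),\]
respectively.
\end{lemma}
\begin{proof}
The branch curve on the cone is the union of $y=0$ and $C=0$. There are three ways to obtain additional exceptional curves. The singularity over the vertex can become worse, which is described by Lemma \ref{lem:sing}(a). The form $f_6$ can have a multiple root. Or the curve $C=0$ can be singular away from the vertex.

Where $f_2\ne0$, the last condition means that $f_4^2-4f_2f_6$ has a multiple root. Over a zero of $f_2$ it requires $f_4=f_6=0$ there. This has codimension two for $m=7,8$. It gives $a_0^2=b_0$ for $m=6$, where the general such curve is indeed singular, and $a_0=0$ for $m=5$. The lists follow, once we note that $a_0$ divides $\disc(A^2-4s^2B)$ for $m=7$.

For $m=5$, the $a_i$ and the last six coefficients of $A^2-sB$ are coordinates on $W_5$, and the first coefficient is $a_0^2$. The discriminant of a sextic is irreducible. On its zero set the first coefficient is nonzero and homogeneous of degree one, so it is not a square in the function field. Hence $\delta_2$ is irreducible.
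\end{proof}

\section{Generators and dimensions}
Let $m\in\{5,6,7\}$. Invariance under $t\mapsto t+cs$ means being killed by
\[D=\sum i\,a_{i-1}\frac{\partial}{\partial a_i}+\sum j\,b_{j-1}\frac{\partial}{\partial b_j}.\]
This derivation raises $\tau$ by one. Let $\cC_n$ be the part of $\ker D$ with $\tau=n$, so that $\cA(\Gamma_m)=\cC_0$.

We call $a_i$ \emph{low} if $i\le2\tau(a_0)$, and $b_j$ \emph{low} if $j\le2\tau(b_0)$. The remaining \emph{high} variables are
\[a_3,b_3,b_4,b_5\ \ (m=5),\qquad a_3,b_5,b_6\ \ (m=6),\qquad b_5,b_6\ \ (m=7).\]
A monomial $v$ in the high variables has \emph{level} $|v|=-\tau(v)$, and low variables have level $0$. The \emph{leading term} of a polynomial is its part of highest level.

The low variables are the coefficients of two binary forms of degrees $(2,2)$, $(2,4)$ or $(4,4)$, with the same operator $D$. Let $\cP_j$ be the space of polynomials in them with $\tau=j$. It is the weight space of weight $2j$ for $\mathfrak{sl}_2$. Hence
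\begin{equation}\label{eq:sl2}
D\cP_j=\cP_{j+1}\ \ (j\ge0),\qquad\cP_0=K_0\oplus D\cP_{-1},
\end{equation}
where $K_j=\cP_j\cap\ker D$. The ring $K=\bigoplus_{j\ge0}K_j$ is the classical ring of covariants of these two forms.

\begin{lemma}\label{lem:lift}
The leading terms of elements of $\cC_n$ lie in $\bigoplus_vK_{n+|v|}v$. For $n\ge0$, every element of this sum of a single level is a leading term. For $n=-1$, every such element is the leading term of a polynomial $f$ with $\tau(f)=-1$ and $Df\in K_0$.
\end{lemma}
\begin{proof}
For $g$ in the low variables, $D(gv)=(Dg)v$ plus terms of lower level. This gives the first claim. For the others, start with the given element $f$. If $Df$ has leading term $\sum g_vv$, use \eqref{eq:sl2} to write $g_v=Dg_v'$, and subtract $\sum g_v'v$ from $f$. This lowers the level of $Df$. The step is possible unless $n=-1$ and $v=1$, where a remainder in $K_0$ is left.
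\end{proof}

This recursion preserves $d(A)$ and $d(B)$. It constructs the polynomials $[x]$.

\begin{proof}[Proof of Theorem \ref{thm:five}]
We have $\tau(a_0)=\tau(b_0)=1$, $\tau(\delta_1)=-12$ and $\tau(\delta_2)=-10$. The weights of $\delta_1$ and $\delta_2$ are $32$ and $40$. By Theorem \ref{thm:main} and Lemma \ref{lem:disc},
\[\cA(\Gamma_5')=\bigoplus_\delta\sqrt\delta\;\cC_{-\tau(\delta)/2},\]
where $\delta$ runs through the eight products of $a_0b_0$, $\delta_1$ and $\delta_2$. The covariants of two quadratics \cite{GY} are
\[K=\C[a_0,b_0,u,I_1,I_2,I_3],\quad\text{with the single relation}\quad u^2=-I_1b_0^2+2I_2a_0b_0-I_3a_0^2.\]
So $K_n$ is free over $K_0=\C[I_1,I_2,I_3]$ with basis $\cB_n$, and $K_nK_{n'}=K_{n+n'}$.

\emph{Generation.} By Lemma \ref{lem:lift} and induction on the level, the first row generates the ring $\cC_0$, and $\cB_n$ generates $\cC_n$ over $\cC_0$ for $n\ge0$. This gives the last four rows. It also gives $\cC_{11}=\cC_6\cC_5$ and $\cC_{10}=\cC_6\cC_4$, so the two summands with $\delta_1\delta_2\mid\delta$ need no generators.

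It remains to treat $\cC_{-1}$. In level two the remainder in Lemma \ref{lem:lift} is a $K_0$-linear map $K_1a_3\oplus K_1b_3\to K_0$. From
\[D(a_1a_2)=a_0a_2+2a_1^2,\qquad D(a_1b_2)=a_0b_2+2a_1b_1\]
and the same formulas with $a$ and $b$ interchanged, we see that it sends $\theta_i$ to $2I_i$ and $a_0b_3-b_0a_3$ to $0$. It kills $ua_3$ and $ub_3$, because $K_0$ has no element of degree three. So its kernel is generated by these three elements and the $I_i\theta_j-I_j\theta_i$. Its image is the maximal ideal of $K_0$. In higher level the remainder can therefore be removed by a correction of level two. Thus all of $K_{|v|-1}v$ consists of leading terms when $|v|>2$.

If $b_4$ or $b_5$ divides $v$, these terms are multiples of $\cB_2b_4$ or $\cB_3b_5$ by leading terms of $\cC_0$. Monomials in $a_3,b_3$ of degree at least three reduce in the same way to degree two. In degree two, the multiples of $ua_3$, $ub_3$ and $a_0b_3-b_0a_3$ leave exactly the last six elements of the second row as generators over $K_0$.

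\emph{Minimality.} The degree below is $d(A)+d(B)$. In the first two rows we may ignore products involving $\sqrt{\delta_1}$ or $\sqrt{\delta_2}$, since these have weight at least $56$. In an element of $\cC_n$ of degree $d$, the indices of each monomial add up to $d-n$. Nonconstant elements of $\cC_0$ and $\cC_{-1}$ have degree at least two.

It follows that decomposable elements of $\cC_0$ have level $0$ in degree four, are free of $b_4$ and $b_5$ in degree five, and are free of $b_5$ in degree six. There are none in lower degree. The leading terms in the first row are linearly independent, and each of them of degree four, five or six violates the corresponding condition. So the first row is minimal.

The second row has degree at most five. Put $\theta=[a_0b_3-b_0a_3]$. In this range the decomposable elements are spanned by the $I_i\theta$, the products of the $I_i$ with the five generators of degree three in the second row, and the products of $\theta$ with the six generators of degree three in the first row. Their leading terms and the listed ones are together linearly independent, since the $K_n$ are free over $K_0$.

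In the last four rows $\cB_n$ has degrees $n$ and $n+1$, while decomposable elements have only terms of degree at least $n+2$. The weights are read off from $2d(A)+4d(B)$.
\end{proof}

Call a monomial with $\tau=0$ \emph{irreducible} if it is not a product of two nonconstant monomials with $\tau=0$. In finitely many variables there are only finitely many of them, by Gordan's lemma.

\begin{cor}\label{cor:gen}
\begin{enumerate}
\item[(a)] Let $m=6$ or $7$. Take the classical generators \cite{GY} of the covariants of a quadratic and a quartic, or of two quartics, respectively. Then $\cA(\Gamma_m)$ is generated by the $[x]$, where $x$ runs through the irreducible monomials in these generators and the high variables.
\item[(b)] Let $m=6,7$ or $8$. Take multihomogeneous generators of the covariants of $(A,B)$, identified with their leading coefficients. For $m=8$ take instead generators of the invariants of $(f_2,f_4,f_6)$, and put $\tau=d(f_2)-d(f_6)$. Then $\cA(\Gamma_m')$ is generated by the irreducible monomials in these generators and the square roots of the irreducible factors of $\Delta_m$.
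\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Lemma \ref{lem:lift} by induction on the level. Part (b) is immediate from Theorem \ref{thm:main}.
\end{proof}

For $m=7$ and $m=8$ the generators needed in (b) were computed by Olive \cite{Ol}. For $m=6$ they are produced by Gordan's algorithm, which is described there.

\begin{cor}
For $5\le m\le8$ the ring $\cA(\Gamma_m)$ is Cohen--Macaulay. For $m=5,6,7$ the series $\sum_j\dim\cM_{2j}(\Gamma_m,1)\,x^j$ is the constant term in $\lambda$ of
\[\frac{1-\lambda^{-1}}{\prod_i(1-x\lambda^{\tau(a_i)})\prod_j(1-x^2\lambda^{\tau(b_j)})}.\]
For $m=8$ it is the constant term in $\lambda$ and $\mu$ of
\[\frac{1-\lambda^{-1}}{\prod_{|i|\le1}(1-x\mu\lambda^i)\prod_{|i|\le2}(1-x\lambda^i)\prod_{|i|\le3}(1-x\mu^{-1}\lambda^i)}.\]
For $m=5$ it equals
\[\frac{1}{(1-x)\prod_{i=3}^6(1-x^i)}\left(\frac{1}{(1-x^2)^2(1-x^3)}-\frac{x}{(1-x)(1-x^8)(1-x^{10})}\right),\]
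which begins $1+x^2+2x^3+4x^4+6x^5+12x^6+16x^7+28x^8$.
\end{cor}
\begin{proof}
For $m\le7$, the ring $\ker D$ is the ring of $\SL_2$-invariants of $W_m\oplus\C^2$. So for all $m\le8$ the ring $\cA(\Gamma_m)$ is a ring of invariants of $\SL_2\times\C^\times$ in a polynomial ring, and it is Cohen--Macaulay by \cite{HR}. The constant term formulas are the Cayley--Sylvester count of covariants. For $m=5$ we sum the residues at $\lambda=x^{-1}$ and $\lambda=x^{-2}$.
\end{proof}

\end{document}
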